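\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\crit}{\mathfrak{c}}
\newcommand{\sob}{\mathfrak{s}}
\newcommand{\Ez}{\mathcal{E}_0}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Critical numbers of elliptic operators]{The range of the critical numbers of elliptic operators with complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a second order divergence form elliptic operator on $\R^n$ with bounded complex coefficients. Its $L^p$ and Hardy space theory is governed by the critical exponent of the heat semigroup, the critical exponent of its gradient, the H\"older exponent of solutions, and the same three numbers for $L^*$. We determine all the values that these six numbers can take, for every $n\ge2$. Meyers' estimate and the Sobolev--Morrey embeddings impose the only restrictions, and the numbers of $L$ are independent of those of $L^*$. All the possible values for $L$ are also attained by self-adjoint operators. In particular, for $n\ge3$, Gaussian bounds and local boundedness of solutions can fail for scalar equations with Hermitian coefficients. We show that they can fail for isotropic complex coefficients as well.
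\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

When a divergence form elliptic operator $L$ has complex measurable coefficients, its semigroup, functional calculus and Riesz transform are bounded on $L^p$ in intervals which depend on $L$. After the proof of the Kato conjecture \cite{AHLMT}, Auscher \cite{Aus} showed that these intervals are determined by a few \emph{critical numbers}, denoted by $p_\pm(L)$ and $q_+(L)$. Auscher and Egert \cite{AE} continued this theory into the Hardy range, where the H\"older regularity of solutions comes into play, and applied it to boundary value problems. These results describe the ranges of boundedness of a given operator in terms of its critical numbers. They do not say which ranges occur.

The known general restrictions are $q_+(L)>2$ and $p_+(L)\ge q_+(L)^*$, where the star denotes the Sobolev exponent, together with their duals. Their sharpness is the subject of \cite[Section 3.5]{Aus}. Meyers' example \cite{Mey} shows that $q_+(L)$ can be close to $2$. That $p_+(L)$ can be finite was proved for $n\ge5$ in \cite{ACT}, by means of a singular solution from \cite{MNP}. Frehse \cite{Fre} found singular solutions for $n\ge3$. Hofmann, Mayboroda and McIntosh \cite[Section 2.2]{HMM} deduced that $p_+(L)$ can be arbitrarily close to $2^*$, so that both inequalities are asymptotically sharp at the corner $(q_+,p_+)=(2,2^*)$. More recent work includes explicit lower bounds in terms of the ellipticity constants \cite{BE} and singular solutions for time-dependent coefficients \cite{AEK}.

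These examples leave most of the picture undecided. The matrices of Meyers and Frehse are equal to their transposes, so that $L$ and $L^*$ have the same critical numbers. Hence they do not tell whether regularity of $L$ forces any regularity of $L^*$. Frehse's operator is not self-adjoint, and the self-adjoint examples of De Giorgi \cite{DG} and Davies \cite{Dav} are systems or operators of higher order. We know of no earlier example of a scalar, second order, self-adjoint operator in this class without Gaussian bounds. Our aim is to find the exact set of values of the critical numbers, both for general and for self-adjoint operators.

Let us describe the setting. Throughout, $n\ge2$. A measurable $n\times n$ complex matrix $A$ on $\R^n$ is \emph{elliptic} if it is bounded and $\Re A(x)\xi\cdot\bar\xi\ge c\,|\xi|^2$ for some $c>0$, all $\xi\in\C^n$ and almost all $x$. The dot product is bilinear. We let $L=-\div(A\nabla\,\cdot\,)$ be the associated maximal accretive operator on $L^2(\R^n)$. Its adjoint corresponds to the conjugate transpose $A^*$. Set
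\begin{align*}
p_+(L)&:=\sup\Big\{p\ge2:\ \sup_{t>0}\|e^{-tL}\|_{L^p\to L^p}<\infty\Big\},\\
q_+(L)&:=\sup\Big\{p\ge2:\ \sup_{t>0}\|\sqrt t\,\nabla e^{-tL}\|_{L^p\to L^p}<\infty\Big\}.
\end{align*}
The lower endpoint for both families is $p_-(L)=p_+(L^*)'$, see \cite{Aus}. We write $q^*=nq/(n-q)$ if $q<n$, and $q^*=\infty$ otherwise.

An \emph{$A$-solution} in a bounded open set $\Omega$ is a function $u\in H^1(\Omega)$ with $\div A\nabla u=0$ weakly. A solution in $\R^n$ is a solution in every ball. For a ball $B$ we put
\[
\av{f}{r,B}:=\Big(\frac1{|B|}\int_B|f|^r\Big)^{1/r}.
\]
Given $0<\alpha<1$, we say that $A$ has the De Giorgi property $(D_\alpha)$ if there is $C$ such that
\[
\av{\nabla u}{2,B(x,R')}\le C\Big(\frac{R'}{R}\Big)^{\alpha-1}\av{\nabla u}{2,B(x,R)}
\]
for all $x\in\R^n$, $0<R'<R$, and all $A$-solutions $u$ in $B(x,R)$. This is the scale invariant interior $C^\alpha$ estimate. We let $\mu(L)\in[0,1]$ be the supremum of these $\alpha$, with $\mu(L)=0$ if there is none. For the role of such estimates in kernel bounds and in the Hardy range, see \cite[Chapter 1]{AT} and \cite[Section 14]{AE}. Finally,
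\[
\crit(A):=\big(p_+(L),\,q_+(L),\,\mu(L)\big).
\]
For instance, $\crit(I)=(\infty,\infty,1)$. We call a triple $(p,q,\mu)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\begin{gathered}
2<q\le\infty,\qquad q^*\le p\le\infty,\qquad \max\{0,1-n/q\}\le\mu\le1,\\
\text{and}\quad \mu=0\quad\text{whenever}\quad p<\infty.
\end{gathered}
\end{equation}

Our first result says that \eqref{eq:adm} is the complete list of relations.

\begin{theorem}\label{thm:general}
Let $n\ge2$.
\begin{itemize}
\item[$(a)$] For every elliptic matrix $A$ the triple $\crit(A)$ is admissible.
\item[$(b)$] For any two admissible triples $\crit_1$ and $\crit_2$ there is an elliptic matrix $A$ on $\R^n$ with $\crit(A)=\crit_1$ and $\crit(A^*)=\crit_2$. If $n=2$, then $A$ can be taken real.
\end{itemize}
\end{theorem}

Part $(a)$ is essentially contained in \cite{Aus,AE}, and the new statement is $(b)$. Let us list three consequences. First, for $n\ge3$ the values taken by Auscher's numbers are precisely those with
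\[
1\le p_-(L)<\frac{2n}{n+2},\qquad 2<q_+(L)\le\infty,\qquad q_+(L)^*\le p_+(L)\le\infty.
\]
By \cite{Aus}, $(p_-(L),q_+(L))$ is the maximal open interval of boundedness of the Riesz transform $\nabla L^{-1/2}$. Thus every open subinterval of $(1,\infty)$ containing $[\frac{2n}{n+2},2]$ arises in this way. Second, the De Giorgi property does not pass to the adjoint: for $n\ge3$ we can have $\crit(A)=\crit(I)$ while $p_+(L^*)$ is arbitrarily close to $2^*$. Third, uniform $C^\alpha$ estimates for all solutions and all $\alpha<1$ are compatible with $q_+(L)$ being arbitrarily close to $2$.

Our second result shows that self-adjointness brings no further restriction on $\crit(A)$.

\begin{theorem}\label{thm:herm}
Let $n\ge2$.
\begin{itemize}
\item[$(a)$] Every admissible triple equals $\crit(A)$ for some Hermitian elliptic matrix $A$.
\item[$(b)$] Let $n\ge3$, $\nu=\frac{n-2}{2}$ and $-\nu<\sigma<0$. Put $\omega=x/|x|$, $\omega^\perp=(-\omega_2,\omega_1,0,\dots,0)$, $v=\omega-i\nu\omega^\perp$, and
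\begin{equation}\label{eq:herm}
A_{jk}(x)=\overline{v_j}\,v_k+\frac{(\sigma+\nu)^2}{n-1}\,(\delta_{jk}-\omega_j\omega_k).
\end{equation}
Then $A$ is Hermitian and elliptic, $|x|^{\sigma-1}(x_1+ix_2)$ is an $A$-solution in $\R^n$ which is unbounded near the origin, and $p_+(L)=q_+(L)^*=n/|\sigma|$.
\end{itemize}
\end{theorem}

Gaussian upper bounds for the heat kernel imply $p_+(L)=\infty$, so they fail in $(b)$. The shape of \eqref{eq:herm}, a rank one form plus a small remainder, is that of De Giorgi's system \cite{DG}.

The last result concerns the conductivity equation with a complex scalar coefficient. Here we prescribe only the first two numbers.

\begin{theorem}\label{thm:scalar}
Let $n\ge2$, $2<q\le\infty$ and $q^*\le p\le\infty$. There is $a\in L^\infty(\R^n;\C)$ with $\operatorname{ess\,inf}\Re a>0$ such that $L=-\div(a\nabla\,\cdot\,)$ satisfies $p_+(L)=p$ and $q_+(L)=q$.
\end{theorem}

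In all three theorems the ellipticity constants depend on the prescribed numbers, as they must in view of \cite{BE}.

To prove Theorem \ref{thm:general} we build two kinds of model operators whose adjoints have the critical numbers of the Laplacian. The first has a point singularity, and it fixes $p_+$ and $\mu$. For $n\ge3$, a skew term lowers the homogeneity of one spherical mode for $L$ and raises it for $L^*$, while a large imaginary term, which vanishes on that mode, makes all the other modes harmless. The second model is planar, and it lowers $q_+$ alone. It is obtained by iterating, at widely separated scales, an inclusion which amplifies constant gradients for $L$ but not for $L^*$. We then place the models side by side.

The paper is arranged as follows. In Section \ref{sec:RH} we express $p_+$ and $q_+$ through reverse H\"older estimates for solutions. In Section \ref{sec:operations} we study the effect on $\crit(A)$ of gluing coefficients and of adding variables. The model operators are constructed in Section \ref{sec:models}. Section \ref{sec:proofs} contains the proofs of Theorems \ref{thm:general}, \ref{thm:herm} and \ref{thm:scalar}.

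\section{Reverse H\"older estimates}\label{sec:RH}

Write $\nabla^0u=u$ and $\nabla^1u=\nabla u$. For $k\in\{0,1\}$ and $2\le r<\infty$, we say that $A$ has property $(R^k_r)$ if there is $C$ such that
\[
\av{\nabla^ku}{r,B}\le C\,\av{\nabla^ku}{2,2B}
\]
for every ball $B$ and every $A$-solution $u$ in $2B$. By a covering argument, $2B$ may be replaced by $NB$ for any fixed $N>1$. The constants in $(R^k_r)$ and $(D_\alpha)$ do not change when $A$ is translated or dilated. By the inequalities of Caccioppoli and Sobolev, $(R^0_r)$ always holds for finite $r\le 2^*$.

We shall also use the Schauder estimate (see \cite[Chapter III]{Gia}): if $B$ has radius $R$, $A$ is Lipschitz on $2B$ with constant $N/R$, and $u$ is a solution in $2B$, then
\begin{equation}\label{eq:schauder}
\sup_B|\nabla u|\le C_N\,\av{\nabla u}{2,2B}.
\end{equation}

\begin{proposition}\label{prop:RH}
For every elliptic matrix $A$,
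\[
p_+(L)=\sup\{r:\ A\text{ has }(R^0_r)\},\qquad q_+(L)=\sup\{r:\ A\text{ has }(R^1_r)\}.
\]
\end{proposition}

For real coefficients the second formula is due to Shen \cite{Sh1}, and its extension to complex ones is noted in the introduction of \cite{Aus}. We give a proof of both formulas along the same lines.

A family $\{T_t\}_{t>0}$ satisfies \emph{$L^2$--$L^r$ off-diagonal estimates} if
\[
\|T_tf\|_{L^r(F)}\le C\,t^{\frac n2(\frac1r-\frac12)}e^{-c\,d(E,F)^2/t}\|f\|_2
\]
for all closed sets $E,F$ and all $f$ supported in $E$. It is \emph{$L^2$--$L^r$ bounded} if this holds for $E=F=\R^n$. Put $T^k_t=t^{k/2}\nabla^ke^{-tL}$, $c_0=p_+(L)$ and $c_1=q_+(L)$. We take the following facts from \cite[Chapter 3]{Aus}.
\begin{itemize}
\item[$(i)$] The families $T^k_t$, $tLe^{-tL}$ and $\sqrt t\,e^{-tL}\div$ satisfy $L^2$--$L^2$ off-diagonal estimates.
\item[$(ii)$] If $2\le r<c_k$, then $T_t^k$ satisfies $L^2$--$L^r$ off-diagonal estimates.
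\item[$(iii)$] If $r\ge2$ and $T^k_t$ is $L^2$--$L^r$ bounded, then $r\le c_k$.
\item[$(iv)$] $q_+(L)>2$ and $p_+(L)\ge q_+(L)^*$.
\end{itemize}
Moreover, if $T_t$ and $S_t$ satisfy $L^2$--$L^r$ and $L^2$--$L^2$ off-diagonal estimates respectively, then $T_tS_t$ satisfies $L^2$--$L^r$ off-diagonal estimates, see \cite[Lemma 2.3]{HM} and \cite[Lemma 2.1]{MP}.

The proof of Proposition \ref{prop:RH} requires an estimate for inhomogeneous equations.

\begin{lemma}\label{lem:inhom}
Assume that $A$ has $(R^k_q)$. Let $2<r<q$ and $2\le s\le r$ with $\frac1s-\frac1r<\frac1{2n}$. If $B_0$ is a ball of radius $R$ and $u\in H^1(4B_0)$ solves $-\div A\nabla u=g\in L^s(4B_0)$, then
\[
\av{\nabla^ku}{r,B_0}\lesssim\av{\nabla^ku}{2,4B_0}+R^{2-k}\av{g}{s,4B_0}.
\]
The constant depends on $A$ only through ellipticity and the constant in $(R^k_q)$.
\end{lemma}

\begin{proof}
We use the following case of Shen's real variable theorem \cite[Theorem 4.2.3]{Sh2}. Let $2<r<q$, and let $F\in L^2(4B_0)$ and $f\in L^r(4B_0)$ be non-negative. Suppose that, for each ball $B\subset 2B_0$ of radius at most $R/2$, one has $F\le F_B+H_B$ on $2B$, where
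\[
\av{F_B}{2,2B}\le N\av{f}{2,B},\qquad \av{H_B}{q,2B}\le N\big(\av{F}{2,4B}+\av{f}{2,B}\big).
\]
Then $\av{F}{r,B_0}\le C(\av{F}{2,4B_0}+\av{f}{r,4B_0})$ with $C=C(n,r,q,N)$.

We may assume $R=1$. Take $F=|\nabla^ku|$ and
\[
f(x)=\Big(\int_{4B_0}\frac{|g(y)|^2}{|x-y|^{n-1}}\,dy\Big)^{1/2}.
\]
Since $\frac2s-\frac2r<\frac1n$, Young's inequality gives $\|f\|_{L^r(4B_0)}\lesssim\|g\|_{L^s(4B_0)}$. Given $B$ as above, of radius $r_B$, let $v\in H^1_0(4B)$ solve $-\div A\nabla v=g$. The energy estimate and Poincar\'e's inequality yield
\[
\av{\nabla^kv}{2,4B}\lesssim r_B^{2-k}\av{g}{2,4B}\le r_B^{1/2}\av{g}{2,4B}\lesssim\inf_Bf.
\]
As $u-v$ is a solution in $4B$, property $(R^k_q)$ shows that $F_B=|\nabla^kv|$ and $H_B=|\nabla^k(u-v)|$ satisfy the hypotheses.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:RH}]
Let $e_k=\sup\{r: A\text{ has }(R^k_r)\}$. We first show that $(R^k_r)$ holds for $2<r<c_k$. The constants in the off-diagonal estimates are invariant under translations and dilations of $A$, so we may take $B=B(0,1)$. Let $u$ be a solution in $2B$, and let $\chi\in C_c^\infty(\frac32B)$ equal $1$ on $\frac54B$. Then $w=\chi u$ satisfies $-\div A\nabla w=\div F+g$, where $F=-uA\nabla\chi$ and $g=-A\nabla u\cdot\nabla\chi$ vanish on $\frac54B$. For $0<\varepsilon<1$ we have
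\[
e^{-\varepsilon L}w=e^{-L}w+\int_\varepsilon^1e^{-tL}(\div F+g)\,dt.
\]
By $(i)$, $(ii)$ and composition, there is $N$ such that
\[
\|\nabla^ke^{-tL}(\div F+g)\|_{L^r(B)}\lesssim t^{-N}e^{-c/t}(\|F\|_2+\|g\|_2),\qquad 0<t<1.
\]
Also $\|\nabla^ke^{-L}w\|_r\lesssim\|w\|_2$. Letting $\varepsilon\to0$ we obtain $\|\nabla^ku\|_{L^r(B)}\lesssim\|u\|_{H^1(\frac32B)}$. For $k=0$ we conclude by Caccioppoli's inequality. For $k=1$ we subtract from $u$ its mean and use Poincar\'e's inequality. Thus $c_k\le e_k$.

Suppose that $c_k<e_k$. Choose $2\le s<c_k<r<e_k$ with $\frac1s-\frac1r<\frac1{2n}$, and note that $s<p_+(L)$ by $(iv)$. Let $f\in L^2$ and $u=e^{-tL}f$. Cover $\R^n$ by balls of radius $\sqrt t$ whose fourfold dilates have bounded overlap. We apply Lemma \ref{lem:inhom} in each of them and add the $r$-th powers. Since $r\ge s\ge2$, this gives
\[
\|\nabla^ku\|_r\lesssim t^{\frac n2(\frac1r-\frac12)}\|\nabla^ku\|_2+t^{1-\frac k2+\frac n2(\frac1r-\frac1s)}\|Lu\|_s .
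\]
By $(i)$ and $(ii)$, $\|\nabla^ku\|_2\lesssim t^{-k/2}\|f\|_2$ and
\[
\|Lu\|_s=\|e^{-tL/2}Le^{-tL/2}f\|_s\lesssim t^{-1+\frac n2(\frac1s-\frac12)}\|f\|_2.
\]
Hence $T^k_t$ is $L^2$--$L^r$ bounded, which contradicts $(iii)$.
\end{proof}

\section{Operations on the coefficients}\label{sec:operations}

From now on, a \emph{property} means one of $(R^0_r)$, $(R^1_r)$ or $(D_\alpha)$. By Proposition \ref{prop:RH}, the triple $\crit(A)$ is determined by the properties of $A$. Minima of triples are taken coordinatewise. We denote by $\Ez(\R^n)$ the class of elliptic matrices which equal $I$ outside a bounded set.

\subsection{Gluing}

We say that $A$ has a property \emph{locally} if the defining estimate holds, with a uniform constant, whenever the larger ball has radius at most $1$. It then holds for radii at most $R_0$, for any fixed $R_0$.

\begin{lemma}\label{lem:local}
Let $A$ and $A_0$ be elliptic matrices which agree outside a bounded set. If $A_0$ has a property and $A$ has it locally, then $A$ has it.
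\end{lemma}

\begin{proof}
Let $A=A_0$ outside $E=B(0,M)$, with $M\ge1$. Implicit constants may depend on $M$. It suffices to consider an $A$-solution $u$ in $2B$, where $B=B(x,R)$ and $R\ge100M$, and to estimate it on balls concentric with $B$ and contained in $\frac1{16}B$.

If $|x|>R/4$, then $u$ is an $A_0$-solution in $\frac18B$ and we are done. Otherwise $2E\subset\frac12B$ and $B(0,R/2)\subset B$. Let $h$ be the $A_0$-solution in $B$ with $u-h\in H^1_0(B)$. Since $\div A\nabla(u-h)=\div (A_0-A)\nabla h$, the energy estimates give
\begin{equation}\label{eq:compare}
\|\nabla h\|_{L^2(B)}\lesssim\|\nabla u\|_{L^2(B)},\qquad \|\nabla(u-h)\|_{L^2(B)}\lesssim\|\nabla h\|_{L^2(E)}.
\end{equation}

Consider $(D_\alpha)$. Applying it to $h$ in $B(0,R/2)$, we get $\|\nabla h\|_{L^2(E)}\lesssim R^{1-\alpha}\av{\nabla u}{2,B}$. Applying it to $h$ in $B$ and using \eqref{eq:compare}, we find for $1\le R'\le R$
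\[
\av{\nabla u}{2,B(x,R')}\lesssim\Big(\big(\tfrac R{R'}\big)^{1-\alpha}+(R')^{-\frac n2}R^{1-\alpha}\Big)\av{\nabla u}{2,B}\lesssim\big(\tfrac R{R'}\big)^{1-\alpha}\av{\nabla u}{2,B}.
\]
For $R'<1$ we combine the case $R'=1$ with the local property.

Next consider $(R^k_r)$. If $k=1$, put $s=2$. If $k=0$, we may assume that $n\ge3$ and $r>2^*$, and we put $s=2^*$. Cover $\frac1{16}B$ by balls $B_i$ of radius $\frac12$ such that the balls $2B_i\subset\frac12B$ have bounded overlap. The local property and $2\le s\le r$ give
\[
\|\nabla^ku\|_{L^r(\frac1{16}B)}\lesssim\Big(\sum_i\|\nabla^ku\|_{L^2(2B_i)}^r\Big)^{1/r}\lesssim\|\nabla^kh\|_{L^r(\frac12B)}+\|\nabla^k(u-h)\|_{L^s(B)}.
\]
By \eqref{eq:compare}, and by the inequalities of Sobolev and Caccioppoli when $k=0$, the last term is at most $C\|\nabla h\|_{L^2(E)}\lesssim\|\nabla^kh\|_{L^r(2E)}$. Therefore
\[
\av{\nabla^ku}{r,\frac1{16}B}\lesssim\av{\nabla^kh}{r,\frac12B}\lesssim\av{\nabla^kh}{2,B}\lesssim\av{\nabla^ku}{2,2B}.
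\]
For $k=0$ the last step uses $\|u-h\|_{L^2(B)}\lesssim R\|\nabla u\|_{L^2(B)}\lesssim\|u\|_{L^2(2B)}$.
\end{proof}

Let $A_0$ be an elliptic matrix equal to $I$ on a half-space, and let $A_1\in\Ez(\R^n)$. Translate $A_1$ so that the sets $\{A_0\ne I\}$ and $\{A_1\neq I\}$ are at distance greater than $2$, and put
\[
A_0\# A_1:=A_0+A_1-I.
\]
This matrix is elliptic and again equals $I$ on a half-space. It is real, Hermitian or scalar if both $A_0$ and $A_1$ are.

\begin{proposition}\label{prop:glue}
If $A=A_0\#A_1$, then
\[
\crit(A)=\min\{\crit(A_0),\crit(A_1)\},\qquad \crit(A^*)=\min\{\crit(A_0^*),\crit(A_1^*)\}.
\]
\end{proposition}

\begin{proof}
On every unit ball, $A$ agrees with $A_0$ or with $A_1$, and each of $A_0$, $A_1$ agrees with $A$ or with $I$. If $A_0$ and $A_1$ have a property, then $A$ has it locally, hence globally by Lemma \ref{lem:local}. If $A$ has a property, then $A_0$ and $A_1$ have it locally. They have it globally by Lemma \ref{lem:local}, comparing $A_0$ with $A$ and $A_1$ with $I$. The same argument applies to the adjoints.
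\end{proof}

\subsection{Adding variables}

\begin{proposition}\label{prop:cyl}
Let $A$ be an elliptic matrix on $\R^2$, and let $b\in L^\infty(\R^2)$ satisfy $\operatorname{ess\,inf}\Re b>0$. For $n\ge3$ and $(y,z)\in\R^2\times\R^{n-2}$, put
\[
\widetilde A(y,z)=\begin{pmatrix}A(y)&0\\0&b(y)I_{n-2}\end{pmatrix}.
\]
Then $\crit(\widetilde A)=\crit(A)$ and $\crit(\widetilde A^*)=\crit(A^*)$.
\end{proposition}

\begin{proof}
It is enough to prove the first identity. By $(iv)$ in Section \ref{sec:RH}, $\crit(A)=(\infty,q,\mu)$ for some $q,\mu$. An $A$-solution is an $\widetilde A$-solution independent of $z$. Hence $(R^1_r)$ and $(D_\alpha)$ pass from $\widetilde A$ to $A$, and $\crit(\widetilde A)\le\crit(A)$.

For the converse, after a translation and a dilation, let $u$ be an $\widetilde A$-solution in $B(0,10)$ with $\|u\|_{L^2(B(0,10))}\le1$. Difference quotients of $u$ in $z$ are solutions. By repeated use of Caccioppoli's inequality, every $\partial_z^\beta u$ is bounded in $H^1(\{|y|<4\}\times\{|z|<1\})$. The Sobolev embedding, first in $z$ for Hilbert space valued functions and then in $y$, gives
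\begin{equation}\label{eq:slices}
\sup_{|z|<1}\Big(\|\partial_z^\beta u(\cdot,z)\|_{H^1(|y|<4)}+\|\partial_z^\beta u(\cdot,z)\|_{L^s(|y|<4)}\Big)\le C_{\beta,s},\qquad s<\infty.
\end{equation}
In particular, $\widetilde A$ has $(R^0_s)$ for all finite $s$.

For almost every $|z|<1$, the slice $v=u(\cdot,z)$ solves $-\div_yA\nabla_yv=g$ with $g=b\,\Delta_zu(\cdot,z)$. If $2<r<q$, then Lemma \ref{lem:inhom} in the plane and \eqref{eq:slices} give $\|\nabla_yv\|_{L^r(|y|<1)}\lesssim1$. Using \eqref{eq:slices} for $\nabla_zu$, we get
\begin{equation}\label{eq:cyl1}
\|\nabla u\|_{L^r(B(0,1))}\lesssim1.
\end{equation}

Let now $0<\alpha<\alpha'<\mu$ and $\phi(R)=\int_{|y|<R}|\nabla_yv|^2$. Comparing $v$ with the $A$-solution in $\{|y|<R\}$ which has the same boundary values, we obtain
\[
\phi(R')\lesssim(R'/R)^{2\alpha'}\phi(R)+R^2\|g\|_{L^2(|y|<1)}^2\lesssim(R'/R)^{2\alpha'}\phi(R)+R^{2\alpha}
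\]
for $0<R'<R\le1$. Campanato's iteration lemma \cite[Chapter III, Lemma 2.1]{Gia} gives $\phi(R)\lesssim R^{2\alpha}$. By \eqref{eq:slices} with $s$ large, $\int_{|y|<R}|\nabla_zu(y,z)|^2dy\lesssim R^{2\alpha}$ as well. Integration over $|z|<R$ yields
\begin{equation}\label{eq:cyl2}
\av{\nabla u}{2,B(0,R)}\lesssim R^{\alpha-1},\qquad 0<R\le1.
\end{equation}
We apply \eqref{eq:cyl1} and \eqref{eq:cyl2} to solutions with mean zero and use Poincar\'e's inequality. This proves $(R^1_r)$ and $(D_\alpha)$ for $\widetilde A$.
\end{proof}

\section{Model operators}\label{sec:models}

\subsection{Point singularities}

For $1-\frac n2<\sigma\le1$ let
\[
\sob_n(\sigma):=\big(q^*,\,q,\,\max\{\sigma,0\}\big),\qquad\text{where}\quad q=\frac n{1-\sigma}.
\]
Here $q^*=n/|\sigma|$ if $\sigma<0$, and $q^*=\infty$ otherwise. These are the admissible triples for which the Sobolev--Morrey relations in \eqref{eq:adm} are equalities.

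\begin{proposition}\label{prop:point}
Let $1-\frac n2<\sigma\le1$. In each of the following cases there is $A\in\Ez(\R^n)$ with $\crit(A)=\sob_n(\sigma)$ and with the stated additional feature.
\begin{itemize}
\item[$(a)$] $n\ge3$, and $A$ is Hermitian.
\item[$(b)$] $n\ge3$, and $\crit(A^*)=(\infty,\infty,1)$.
\item[$(c)$] $n\ge2$, and $A$ is a complex function times the identity.
\end{itemize}
\end{proposition}

We deduce this from a lemma on dilation invariant coefficients, which is a discrete form of the classical analysis of conical singularities (see \cite{KMR}). Fix $0<\tau<1$. Let $\mathcal S_\tau$ be the convex set of elliptic matrices which are smooth on $\R^n\setminus\{0\}$ and satisfy $A(\tau x)=A(x)$. We call $\lambda\in\C$ a \emph{degree} of $A\in\mathcal S_\tau$ if there is a non-constant $A$-solution $u$ in $\R^n$ such that $u(\tau x)-\tau^\lambda u(x)$ is constant. Put
\[
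\sigma(A):=\inf\big(\{1\}\cup\{\Re\lambda:\ \lambda\text{ is a degree of }A\}\big).
\]

\begin{lemma}\label{lem:dilation}
Let $A\in\mathcal S_\tau$.
\begin{itemize}
\item[$(a)$] $\sigma(A)>1-\frac n2$, and $\sigma$ is continuous on $\mathcal S_\tau$ for the $L^\infty$ norm.
\item[$(b)$] $\crit(A)=\sob_n(\sigma(A))$.
\item[$(c)$] Let $\chi\in C_c^\infty(\R^n)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B(0,3)$. Then $A^\chi=\chi A+(1-\chi)I$ belongs to $\Ez(\R^n)$, and $\crit(A^\chi)=\crit(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B=B(0,1)$, and let $\mathcal H=H^1(B)/\C$ with the norm $\|\nabla f\|_{L^2(B)}$. Let $Pf$ be the solution in $B$ with the boundary values of $f$, and set $Tf=(Pf)(\tau\,\cdot)$. By Caccioppoli's inequality and Rellich's theorem, $T$ is compact on $\mathcal H$. By the energy estimate, it depends continuously on $A$ in operator norm. If $u$ is a solution in $B$, then so is $u(\tau\,\cdot)$, and hence $T^ju=u(\tau^j\,\cdot)$.

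An eigenvector with non-zero eigenvalue $\tau^\lambda$ lies in the range of $T$. It is therefore a solution in $B$ with $u(\tau x)-\tau^\lambda u(x)$ constant, and this relation extends it to a solution in $\R^n$. Thus the non-zero eigenvalues of $T$ are exactly the numbers $\tau^\lambda$ with $\lambda$ a degree. Writing $\sigma=\sigma(A)$, we see that $\tau^\sigma$ is the larger of $\tau$ and the spectral radius of $T$. The spectral radius is continuous on compact operators, so $\sigma$ is continuous.

If $\sigma<1$, there is a degree $\lambda$ with $\Re\lambda=\sigma$. The corresponding solution satisfies
\begin{equation}\label{eq:shells}
\int_{\tau^{j+1}<|x|<\tau^j}|\nabla u|^r=C_r\,\tau^{j(n+r(\sigma-1))},\qquad j\ge0,
\end{equation}
with $C_r>0$. Taking $r=2$ we find $\sigma>1-\frac n2$, which completes $(a)$, and also $\mu(L)\le\max\{\sigma,0\}$. Taking $r=n/(1-\sigma)$ we find $\nabla u\notin L^r(B)$, so that $q_+(L)\le n/(1-\sigma)$. If $\sigma<0$, then $\tau^\lambda\ne1$, and after adding a constant we have $u(\tau x)=\tau^\lambda u(x)$. Then $u\notin L^{n/|\sigma|}(B)$ and $p_+(L)\le n/|\sigma|$. We have shown that $\crit(A)\le\sob_n(\sigma)$. This is trivial if $\sigma=1$.

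For the reverse inequality let $1-\frac n2<s<\sigma$. The spectral radius formula gives $\|T^j\|\lesssim\tau^{js}$. By dilation invariance, every solution $u$ in $B(0,R)$ satisfies
\[
\av{\nabla u}{2,B(0,R')}\lesssim(R'/R)^{s-1}\av{\nabla u}{2,B(0,R)},\qquad 0<R'<R.
\]
Since $|\nabla A(x)|\lesssim|x|^{-1}$, we may apply \eqref{eq:schauder} to $B(x,|x|/4)$, and we obtain
\begin{equation}\label{eq:pointwise}
|\nabla u(x)|\lesssim(|x|/R)^{s-1}\av{\nabla u}{2,B(0,R)},\qquad 0<|x|<R/2.
\end{equation}
Let $2\le r<n/(1-s)$, and let $u$ be a solution in $B(x_0,14R)$. We claim that $\av{\nabla u}{r,B(x_0,R)}\lesssim\av{\nabla u}{2,B(x_0,14R)}$. If $|x_0|\ge4R$, this follows from \eqref{eq:schauder}. Otherwise $B(x_0,R)\subset B(0,5R)$ and $B(0,10R)\subset B(x_0,14R)$, and it follows from \eqref{eq:pointwise}. Hence $q_+(L)\ge n/(1-\sigma)$. Now $p_+(L)\ge q_+(L)^*$, and $(R^1_r)$ with $r>n$ implies $(D_{1-n/r})$ by H\"older's inequality. This proves $(b)$.

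For $(c)$, every unit ball is either contained in $B(0,3)$ or disjoint from $B(0,1)$, and $A^\chi$ is Lipschitz outside $B(0,1)$. So every property of $A$ holds locally for $A^\chi$, and then globally by Lemma \ref{lem:local}. Conversely, every ball is mapped into $B(0,3)$ by some dilation $x\mapsto\tau^jx$. Hence every property of $A^\chi$ holds for $A$.
\end{proof}

The cutoff in $(c)$ commutes with taking adjoints, and it preserves Hermitian and scalar matrices. It therefore suffices to prove Proposition \ref{prop:point} with $\Ez(\R^n)$ replaced by some $\mathcal S_\tau$. We write $\nu=\frac{n-2}2$ and $x=e^t\omega$ with $|\omega|=1$. Since $n\ge2$, a function in $H^1_{\rm loc}(\R^n)$ which solves the equation away from the origin is a solution in $\R^n$.

\begin{proof}[Proof of Proposition \ref{prop:point}, parts $(a)$ and $(b)$]
Let $\omega^\perp$ be as in Theorem \ref{thm:herm}. For $\xi\in\C^n$ put
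\[
\xi_R=\omega\cdot\xi,\qquad \xi_T=\xi-\xi_R\,\omega,\qquad \xi_K=-i\,\omega^\perp\cdot\xi,
\]
and note that $|\xi_K|\le|\xi_T|$. Given constants $a,b,b',c$, define $A$ by
\begin{equation}\label{eq:family}
A\xi\cdot\bar\eta=\xi_R\overline{\eta_R}+a\,\xi_T\cdot\overline{\eta_T}+b\,\xi_K\overline{\eta_R}+b'\,\xi_R\overline{\eta_K}+c\,\xi_K\overline{\eta_K}.
\end{equation}
When it is elliptic, $A$ belongs to $\mathcal S_{1/2}$.

The operator $K=-i(x_1\partial_2-x_2\partial_1)$ is symmetric on the sphere. There is an orthonormal basis of $L^2(S^{n-1})$ formed by spherical harmonics $Y$ such that
\[
-\Delta_{S^{n-1}}Y=\gamma_\ell Y,\qquad \gamma_\ell=\ell(\ell+n-2),\qquad KY=mY,
\]
with integers $|m|\le\ell$. The function $\omega_1+i\omega_2$ corresponds to $\ell=m=1$. For $u\in H^1_{\rm loc}$ let $U(t)=\int_{S^{n-1}}u(e^t\omega)\overline{Y(\omega)}\,d\omega$. If $\varphi=\Phi(t)Y(\omega)$ with $\Phi\in C_c^\infty(\R)$, then
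\[
\int A\nabla u\cdot\overline{\nabla\varphi}\,dx=\int_\R\Big[(U'+bmU)\overline{\Phi'}+\big(b'mU'+(a\gamma_\ell+cm^2)U\big)\overline\Phi\Big]e^{2\nu t}\,dt.
\]
Thus $u$ solves the equation away from the origin if and only if each $U$ solves a second order equation with constant coefficients. The function $e^{(\zeta-\nu)t}$ solves the latter exactly when
\begin{equation}\label{eq:char}
\zeta^2+(b-b')m\zeta=\nu^2+a\gamma_\ell-(b+b')\nu m+cm^2.
\end{equation}

In all the cases below, \eqref{eq:char} has one root $\zeta_{\ell,m}$ with positive real part and one root with negative real part. If $u$ is a solution in $\R^n$, Hardy's inequality gives $\int_{-\infty}^0|U|^2e^{2\nu t}dt<\infty$. So $U$ is a multiple of $e^{(\zeta_{\ell,m}-\nu)t}$. As $\zeta_{0,0}=\nu$, a non-constant solution has a non-zero component with $\ell\ge1$. Therefore the real part of any degree equals $\Re\zeta_{\ell,m}-\nu$ for some $\ell\ge1$ and some $m$. Conversely, $|x|^{\zeta_{\ell,m}-\nu}Y(\omega)$ belongs to $H^1_{\rm loc}(\R^n)$ and is a solution. We conclude that
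\begin{equation}\label{eq:sigma}
\sigma(A)+\nu=\min\Big\{\frac n2,\ \inf_{\ell\ge1,\,|m|\le\ell}\Re\zeta_{\ell,m}\Big\}.
\end{equation}

For $(a)$, take $b=b'=\nu$, $c=\nu^2$ and $a=(\sigma+\nu)^2/(n-1)$. This is the matrix \eqref{eq:herm}. It is Hermitian and elliptic, because
\[
A\xi\cdot\bar\xi=|\xi_R+\nu\xi_K|^2+a|\xi_T|^2\gtrsim|\xi|^2.
\]
Equation \eqref{eq:char} reads $\zeta^2=\nu^2(m-1)^2+a\gamma_\ell$. For $\ell\ge1$ the right-hand side is smallest at $\ell=m=1$, where it equals $(\sigma+\nu)^2$. By \eqref{eq:sigma}, $\sigma(A)=\sigma$, and Lemma \ref{lem:dilation} applies.

For $(b)$, since $0<\sigma+\nu\le\frac n2$, there is $s\ge0$ with $\sqrt{s^2+n^2/4}-s=\sigma+\nu$. Put $M=(2s+n)^2$ and
\[
a=1+iM,\qquad b=s+iM\,\frac{n-1}{n-2},\qquad b'=-\bar b,\qquad c=0.
\]
Then $\Re A\xi\cdot\bar\xi=|\xi|^2$, so $A$ is elliptic. The adjoint $A^*$ is obtained by changing $(s,M)$ into $(-s,-M)$. Equation \eqref{eq:char} becomes
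\[
(\zeta\pm sm)^2=s^2m^2+(\nu+\ell)^2\pm iMg,\qquad g:=\gamma_\ell-(n-1)m,
\]
with the upper signs for $A$ and the lower signs for $A^*$.

If $\ell=m=1$, then $g=0$. The roots are real and of opposite signs, and
\[
\zeta_{1,1}=\sqrt{s^2+n^2/4}\mp s.
\]
This equals $\sigma+\nu$ for $A$, and it is at least $n/2$ for $A^*$.

For every other pair with $\ell\ge1$ we have $g\ge\ell^2/2$. Indeed, $g\ge\ell(\ell-1)$ if $\ell\ge2$, and $g\ge n-1$ if $\ell=1$ and $m\le0$. For real $X\ge0$ and $Z$, the principal square root satisfies $\Re\sqrt{X+iZ}\ge\sqrt{|Z|/2}$. Hence
\[
|\Re(\zeta\pm sm)|\ge\frac{\ell\sqrt M}2\ge s|m|+\frac n2.
\]
So the two roots lie on opposite sides of the imaginary axis, and $\Re\zeta_{\ell,m}\ge n/2$. By \eqref{eq:sigma}, $\sigma(A)=\sigma$ and $\sigma(A^*)=1$. Lemma \ref{lem:dilation} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:point}, part $(c)$]
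It suffices to find $\tau$ and a scalar matrix $A\in\mathcal S_\tau$ with $\sigma(A)<\sigma$. Indeed, $\sigma(I)=1$, so by Lemma \ref{lem:dilation} the value $\sigma$ is then attained on the segment from $I$ to $A$. We use thin concentric shells, which imitate Frehse's radial anisotropy \cite{Fre}.

For a $1$-periodic function $a_0$ with values in a compact subset of $\{\Re z>0\}$, let $a_1$ and $a_{-1}$ be the means of $a_0$ and $1/a_0$. Put
\[
\zeta=\sqrt{\nu^2+(n-1)\,a_1a_{-1}}\,.
\]
Suppose that $a_0$ equals $e^w$ on half of the period and $e^{-w}$ on the other half, where $w=R+i\vartheta$, $R>0$ and $0<\vartheta<\frac\pi2$. Then $a_1a_{-1}=\cosh^2w$ has positive imaginary part, and it tends to $-\sinh^2R$ as $\vartheta\to\frac\pi2$. Fix $R$ with $(n-1)\sinh^2R>\nu^2$. For $\vartheta$ close to $\frac\pi2$ we get
\begin{equation}\label{eq:zeta}
0<\Re\zeta<\sigma+\nu.
\end{equation}
After a slight mollification $a_0$ is smooth, $\Re a_0>0$, and \eqref{eq:zeta} still holds.

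Let $a(t)=a_0(t/\varepsilon)$, $A(x)=a(\log|x|)I$ and $\tau=e^{-\varepsilon}$. The function $u=U(t)\omega_1$ solves the equation away from the origin if and only if $U$ and $V=aU'$ satisfy
\[
U'=V/a,\qquad V'=(n-1)aU-2\nu V.
\]
The monodromy matrix of this system over one period is
\[
I+\varepsilon\begin{pmatrix}0&a_{-1}\\(n-1)a_1&-2\nu\end{pmatrix}+O(\varepsilon^2).
\]
It has an eigenvalue $e^{\varepsilon\lambda}$ with $\lambda\to\zeta-\nu$ as $\varepsilon\to0$. By \eqref{eq:zeta}, $-\nu<\Re\lambda<\sigma$ for small $\varepsilon$. The corresponding function $u\ne0$ satisfies $u(\tau x)=\tau^\lambda u(x)$, and it belongs to $H^1_{\rm loc}(\R^n)$ because $\Re\lambda>-\nu$. Hence $\lambda$ is a degree and $\sigma(A)<\sigma$.
\end{proof}

\subsection{Iterated inclusions in the plane}

The next result provides models which lower $q_+$ alone. Since $\sob_2(\sigma)=(\infty,q,1-2/q)$ for $q=2/(1-\sigma)$, it also extends parts $(a)$ and $(b)$ of Proposition \ref{prop:point} to $n=2$.

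\begin{proposition}\label{prop:plane}
Let $2<q\le\infty$, and let $\mu=1$ or $\mu=1-2/q$. There is a real matrix $A\in\Ez(\R^2)$ with $\crit(A)=(\infty,q,\mu)$ and with either one of the following additional features.
\begin{itemize}
\item[$(a)$] $A$ is symmetric.
\item[$(b)$] $\crit(A^*)=(\infty,\infty,1)$.
\end{itemize}
\end{proposition}

Packings by inclusions which do not disturb a constant field go back to Hashin and Shtrikman \cite{HS}. Iterated radial stretchings are a standard source of extremal quasiconformal maps, see \cite{Ast}. Here we must control all solutions, and those of the adjoint too. This is the purpose of the two lemmas below.

We identify $\R^2$ with $\C$ and write $\D$ for the unit disc. A map $F:\R^2\to\R^2$ is then a complex function. For real $A$, it is a solution if and only if both of its components are.

\begin{lemma}\label{lem:inclusion}
Let $0<\sigma<1$. There are $0<\rho<1$, a real elliptic matrix $A_0$ on $\R^2$ equal to $I$ outside $\{\rho\le|y|\le1\}$, and a Lipschitz $A_0$-solution $F_0$ in $\R^2$, such that
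\[
\operatorname{ess\,inf}\det DF_0>0,\qquad F_0(y)=y\ \text{ off }\D,\qquad DF_0=\rho^{\sigma-1}I\ \text{ on }\rho\D.
\]
Moreover, we can require either one of the following.
\begin{itemize}
\item[$(a)$] $A_0$ is symmetric.
\item[$(b)$] There is a Lipschitz $A_0^*$-solution $G_0$ in $\R^2$ such that $\operatorname{ess\,inf}\det DG_0>0$, $G_0(y)=y$ off $\D$, and $DG_0=I$ on $\rho\D$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:coordinates}
Let $A$ be a real elliptic matrix on $\R^2$. Suppose that a quasiconformal homeomorphism $F$ of $\R^2$ is an $A$-solution. Then, for every disc $B$ and every $A$-solution $u$ in $2B$,
\[
|\nabla u(y)|\le C\,|DF(y)|\,\frac{\av{\nabla u}{2,2B}}{\av{DF}{2,2B}}\qquad\text{for a.e. }y\in B.
\]
\end{lemma}

We postpone the proofs of the lemmas and first derive the proposition.

\begin{proof}[Proof of Proposition \ref{prop:plane}]
If $q=\infty$, take $A=I$. Otherwise apply Lemma \ref{lem:inclusion} with $\sigma=1-2/q$, and put $\Gamma=\rho^{\sigma-1}$. Then $\Gamma>1$, $\Gamma\rho<1$ and $\Gamma^q\rho^2=1$.

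\medskip

\emph{Step 1: the matrix.} For $k\ge1$ we choose a countable family $\mathcal P_k$ of disjoint open discs in $\rho\D$ which cover $\rho\D$ up to a null set. If $\mu=1-2/q$, we take $\mathcal P_k=\{\rho\D\}$. If $\mu=1$, we use Vitali's covering theorem and take all the radii at most $\rho^k$.

For a disc $E$ with center $y_E$ and radius $r_E$, let $S_E(y)=(y-y_E)/r_E$. We call the concentric disc $\rho E$ the \emph{core} of $E$, and $E\setminus\rho E$ its \emph{shell}. Define generations of discs by
\[
\mathcal G_0=\{\D\},\qquad \mathcal G_k=\{S_E^{-1}(E'):\ E\in\mathcal G_{k-1},\ E'\in\mathcal P_k\}.
\]
The discs in $\mathcal G_k$ are disjoint and have total area $\pi\rho^{2k}$. Hence the shells of all generations are disjoint and cover $\D$ up to a null set. On the shell of $E\in\mathcal G_k$ we put
\[
A=A_0\circ S_E,\qquad w=\Gamma^k.
\]
Off $\D$ we put $A=I$ and $w=1$. Then $A\in\Ez(\R^2)$ is real, and it is symmetric if $A_0$ is.

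\medskip

\emph{Step 2: a quasiconformal solution.} Let $\varphi(y)=F_0(y)-y$ and $\Psi=A_0\nabla F_0-\nabla y$. Both vanish off $\D$, and $\div\Psi=0$ in $\R^2$. On $\rho\D$ we have $\nabla\varphi=\Psi=(\Gamma-1)\nabla y$. Define
\[
F(y)=y+\sum_{k\ge0}\Gamma^k\sum_{E\in\mathcal G_k}r_E\,\varphi(S_Ey).
\]
The gradient of the $k$-th term has $L^2$ norm $C(\Gamma\rho)^k$, so the series converges in $H^1_0(\D)$. A point in the shell of $E\in\mathcal G_k$ lies in the cores of the $k$ ancestors of $E$, and in no other disc but $E$. Since $1+\sum_{j<k}\Gamma^j(\Gamma-1)=\Gamma^k$, on that shell we have $DF=\Gamma^k\,DF_0\circ S_E$. The same computation gives
\[
A\nabla F=\nabla y+\sum_{k\ge0}\Gamma^k\sum_{E\in\mathcal G_k}\Psi\circ S_E,
\]
with convergence in $L^2_{\rm loc}$. Therefore $F$ is an $A$-solution in $\R^2$, and
\begin{equation}\label{eq:DF}
|DF|\approx w,\qquad \det DF\approx w^2.
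\end{equation}
Thus $F$ is quasiregular. By the Sto\"ilow factorization \cite[Chapter 5]{AIM}, $F=\Phi\circ f$ with $f$ a quasiconformal homeomorphism of $\C$ and $\Phi$ entire. As $F(y)=y$ off $\D$, the function $\Phi$ tends to infinity at infinity and is injective near infinity. So $\Phi$ is affine and $F$ is quasiconformal.

In case $(b)$ we repeat this step with $A_0^*$, $G_0$ and $1$ in place of $A_0$, $F_0$ and $\Gamma$. We obtain a quasiconformal $A^*$-solution $G$ with $|DG|\approx1$. By Lemma \ref{lem:coordinates}, all $A^*$-solutions satisfy $\|\nabla u\|_{L^\infty(B)}\lesssim\av{\nabla u}{2,2B}$. Hence $\crit(A^*)=(\infty,\infty,1)$.

\medskip

\emph{Step 3: the value of $q_+$.} For $E\in\mathcal G_k$ we have
\begin{equation}\label{eq:geom}
\av{w}{r,E}^r=\Gamma^{kr}(1-\rho^2)\sum_{j\ge0}(\Gamma^r\rho^2)^j,
\end{equation}
which is finite exactly when $r<q$. So $\nabla F\notin L^q(\D)$ and $q_+(L)\le q$.

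Let $B$ be a disc of radius $R$. Call $E\in\bigcup_k\mathcal G_k$ \emph{large for $B$} if its core meets $B$ and $(1-\rho)r_E\ge2R$. A large disc contains $B$, and its parent is large. So the large discs form a finite chain, with one disc in each of the generations $0,\dots,k-1$, for some $k=k(B)\ge0$. In particular $w\ge\Gamma^{k-1}$ almost everywhere on $B$.

A point of $B$ where $w>\Gamma^k$ lies in the core of some $E\in\mathcal G_k$. This disc is not large, so $E\subset(1+\frac4{1-\rho})B$. Adding \eqref{eq:geom} over these disjoint discs, we get
\begin{equation}\label{eq:A1}
\av{w}{r,B}\approx\Gamma^{k(B)},\qquad 2\le r<q.
\end{equation}
Hence $\av{w}{r,B}\lesssim\av{w}{2,B}\lesssim\av{w}{2,2B}$. By \eqref{eq:DF} and Lemma \ref{lem:coordinates}, $A$ has $(R^1_r)$ for all $r<q$. Thus $q_+(L)=q$. Also $p_+(L)=\infty$, because $n=2$.

\medskip

\emph{Step 4: the value of $\mu$.} Suppose first that $\mathcal P_k=\{\rho\D\}$. Step 3 and H\"older's inequality give $\mu(L)\ge1-2/q=\sigma$. By \eqref{eq:geom}, $\av{\nabla F}{2,\rho^k\D}\approx\rho^{k(\sigma-1)}$, so equality holds.

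Suppose now that the radii in $\mathcal P_k$ are at most $\rho^k$. Let $B'\subset B$ be concentric discs of radii $R'<R$. Put $k=k(B)$ and $j=k(B')-k$. By \eqref{eq:A1}, $\av{w}{2,B'}\lesssim\Gamma^j\av{w}{2,B}$.

If $j\ge1$, let $E$ and $E'$ be the large discs for $B'$ of generations $k$ and $k+j-1$. The core of $E$ meets $B$, but $E$ is not large for $B$. So $(1-\rho)r_E<2R$, whereas $(1-\rho)r_{E'}\ge2R'$. It follows that
\[
\frac{R'}R\le\frac{r_{E'}}{r_E}\le\prod_{i=1}^{j-1}\rho^{k+i}\le\rho^{j(j-1)/2}.
\]
Consequently $\Gamma^j\le C_\alpha(R'/R)^{\alpha-1}$ for every $\alpha<1$, and this is trivial if $j\le0$. By \eqref{eq:DF} and Lemma \ref{lem:coordinates}, $A$ has $(D_\alpha)$ for every $\alpha<1$. Hence $\mu(L)=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inclusion}]
Write $y=e^{t+i\theta}$, and let $M$ be the matrix of $A_0$ in the polar frame. The equation becomes $\div_{t,\theta}(M\nabla_{t,\theta}u)=0$.

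For $(a)$ take $\rho=\frac12$. On $\rho<|y|<1$ let $M=\operatorname{diag}(1/\sigma,\sigma)$ and $F_0(y)=|y|^{\sigma-1}y$, and on $\rho\D$ let $F_0(y)=\rho^{\sigma-1}y$. The equation holds in each of the three regions. In each of them the radial flux $M_{11}\partial_tF_0$ equals $F_0$, so it is continuous. Thus $F_0$ is a solution.

For $(b)$ choose $\psi_0\in C_c^\infty((-1,0))$ with $0\le\psi_0<\frac12$ and
\[
\int_{-1}^0\frac{1-4\psi_0^2}{1+2\psi_0^2}\,dt=\sigma.
\]
This is possible by continuity: the admissible functions form a convex set, and the integral equals $1$ for $\psi_0=0$ and has infimum $0$. For $T>0$ put
\[
\psi(t)=\psi_0(t/T),\qquad \kappa=\frac{\psi'+3\psi}{1+2\psi^2},\qquad \rho=e^{-T}.
\]
Since $1+2\psi^2-3\psi=(1-\psi)(1-2\psi)$ and $\psi'=O(1/T)$, we can fix $T$ so large that $\sup|\kappa|<1$. For $\epsilon=\pm1$ let
\[
M_\epsilon=\frac1{1+\kappa\cos\theta}\begin{pmatrix}1&\epsilon\kappa\sin\theta\\-\epsilon\kappa\sin\theta&1-\kappa^2\end{pmatrix}.
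\]
These matrices are elliptic, are transposes of each other, and equal $I$ for $t\notin(-T,0)$. We define $A_0$ by $M=M_{-1}$, so that $A_0^*$ corresponds to $M_{1}$. Suppose that smooth functions $u,v$ satisfy
\begin{equation}\label{eq:CR}
\begin{aligned}
u_t&=v_\theta+\kappa\,(v_\theta\cos\theta-\epsilon\,u_\theta\sin\theta),\\
v_t&=-u_\theta+\kappa\,(u_\theta\cos\theta+\epsilon\,v_\theta\sin\theta).
\end{aligned}
\end{equation}
Solving for $v_\theta$ and $v_t$ gives $M_\epsilon\nabla_{t,\theta}u=(v_\theta,-v_t)$, so $u$ is a solution for $M_\epsilon$.

Take $\epsilon=-1$ and, with real functions $X(t)$ and $Y(t)$,
\[
u=Xe^{i\theta}+Ye^{2i\theta},\qquad v=-i(Xe^{i\theta}-Ye^{2i\theta}).
\]
Each equation in \eqref{eq:CR} is then equivalent to the system
\begin{equation}\label{eq:XY}
X'=X-2\kappa Y,\qquad Y'=\kappa X-2Y.
\end{equation}
Define $X>0$ by $X'=(1-2\kappa\psi)X$ and $X(0)=1$, and let $Y=\psi X$. The first equation in \eqref{eq:XY} is clear, and the second follows from the definition of $\kappa$. We set $F_0=u$.

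For $t\notin(-T,0)$ we have $Y=0$ and $X'=X$. Moreover,
\[
-\log X(-T)=\int_{-T}^0\frac{1-4\psi^2-2\psi\psi'}{1+2\psi^2}\,dt=\sigma T.
\]
Hence $F_0(y)=y$ off $\D$ and $F_0(y)=\rho^{\sigma-1}y$ on $\rho\D$. By \eqref{eq:XY},
\begin{align*}
e^{2t}\det DF_0=\Im(\overline{u_t}\,u_\theta)&=XX'+2YY'+(XY'+2X'Y)\cos\theta\\
&=X^2(1-4\psi^2)(1+\kappa\cos\theta)>0.
\end{align*}

Finally, take $\epsilon=1$ and let $Z(t)=\int_0^t\kappa(s)e^s\,ds$. The pair
\[
u=e^{t+i\theta}+Z,\qquad v=-i(e^{t+i\theta}-Z)
\]
satisfies \eqref{eq:CR}. The map $G_0=u$ is the identity off $\D$ and a translation on $\rho\D$, and $\det DG_0=1+\kappa\cos\theta$. Both $F_0$ and $G_0$ are smooth, so they have all the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coordinates}]
We use the components of $F$ as coordinates, in which the equation takes non-divergence form. This device is known, see \cite{AN,OZ}. We rely on the following standard facts \cite[Chapter 3]{AIM}: composition with a quasiconformal map preserves $H^1_{\rm loc}$, the chain rule and the change of variables formula hold, and quasiconformal maps of the plane are quasisymmetric.

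We may assume that $u$ is real. Let $\Omega=F(2B)$, $h=u\circ F^{-1}$ and
\[
\widehat A=\Big(\frac{DF\,A\,DF^{T}}{\det DF}\Big)\circ F^{-1}.
\]
Then $\widehat A$ is real and elliptic, $\div\widehat A\nabla h=0$ in $\Omega$, and $\|\nabla h\|_{L^2(\Omega)}\approx\|\nabla u\|_{L^2(2B)}$. Since $F$ is an $A$-solution, the coordinate functions are $\widehat A$-solutions. This means that $\sum_i\partial_i\widehat A_{ij}=0$ in $\R^2$ for $j=1,2$. The mollified matrices $\widehat A^\varepsilon$ satisfy the same identities and the same ellipticity bounds.

Let $\Delta\Subset\Omega$ be a disc of radius $\delta$, and let $h_\varepsilon$ be the $\widehat A^\varepsilon$-solution in $\Delta$ with the boundary values of $h$. Then $h_\varepsilon$ is smooth in $\Delta$, $h_\varepsilon\to h$ in $H^1(\Delta)$, and
\[
\sum_{i,j}\widehat A^\varepsilon_{ij}\,\partial_i\partial_jh_\varepsilon=0.
\]
In two variables such equations have an interior $C^{1,\alpha}$ estimate which depends only on ellipticity \cite[Theorem 12.4]{GT}. Together with the local boundedness of solutions and Poincar\'e's inequality, it gives
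\[
\sup_{\frac14\Delta}|\nabla h_\varepsilon|\lesssim\delta^{-1}\operatorname*{osc}_{\frac12\Delta}h_\varepsilon\lesssim\delta^{-1}\|\nabla h_\varepsilon\|_{L^2(\Delta)}.
\]
Letting $\varepsilon\to0$, we find $|\nabla h(z)|\lesssim\|\nabla h\|_{L^2(\Omega)}/d(z,\partial\Omega)$ for almost every $z\in\Omega$. For $y\in B$, quasisymmetry gives
\[
d(F(y),\partial\Omega)\gtrsim\operatorname{diam}\Omega\gtrsim|\Omega|^{1/2}\approx\|DF\|_{L^2(2B)}.
\]
The lemma now follows from $|\nabla u|\le|DF|\,|\nabla h\circ F|$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We begin by decomposing an admissible triple $(p,q,\mu)$. Put $\sigma=-n/p$ if $p<\infty$, and $\sigma=\mu$ if $p=\infty$. By \eqref{eq:adm}, $1-\frac n2<1-\frac nq\le\sigma\le1$. Thus $\sob_n(\sigma)=(p,\frac n{1-\sigma},\mu)$ with $\frac n{1-\sigma}\ge q$, and
\begin{equation}\label{eq:split}
(p,q,\mu)=\min\big\{\sob_n(\sigma),\,(\infty,q,1)\big\}.
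\end{equation}
For $Q\in\Ez(\R^2)$ we write $\widetilde Q$ for the matrix in Proposition \ref{prop:cyl}, with $b=1$ unless otherwise stated. If $n=2$, we set $\widetilde Q=Q$. Note that $\widetilde Q$ equals $I$ on a half-space.

\subsection{Proof of Theorem \ref{thm:general}}

\subsubsection{Proof of Theorem \ref{thm:general}, part $(a)$}
The inequalities $q_+(L)>2$ and $p_+(L)\ge q_+(L)^*$ are fact $(iv)$ in Section \ref{sec:RH}. If $n<r<q_+(L)$, then $A$ has $(R^1_r)$ by Proposition \ref{prop:RH}, and so it has $(D_{1-n/r})$ by H\"older's inequality. Hence $\mu(L)\ge1-n/q_+(L)$. If $\mu(L)>0$, Morrey's Dirichlet growth theorem and Caccioppoli's inequality give $\sup_B|u|\lesssim\av{u}{2,2B}$ for all solutions in $2B$. Then $p_+(L)=\infty$ by Proposition \ref{prop:RH}. \qed

\subsubsection{Proof of Theorem \ref{thm:general}, part $(b)$}
For $j=1,2$ write $\crit_j=\min\{\sob_n(\sigma_j),(\infty,q_j,1)\}$ as in \eqref{eq:split}. By part $(b)$ of Propositions \ref{prop:point} and \ref{prop:plane}, there are $P_j\in\Ez(\R^n)$ and $Q_j\in\Ez(\R^2)$ such that
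\[
\crit(P_j)=\sob_n(\sigma_j),\qquad \crit(Q_j)=(\infty,q_j,1),\qquad \crit(P_j^*)=\crit(Q_j^*)=(\infty,\infty,1).
\]
If $n=2$, all four matrices come from Proposition \ref{prop:plane} and are real. Put
\[
Q=Q_1\#Q_2^*,\qquad A=(\widetilde Q\#P_1)\#P_2^*.
\]
By Propositions \ref{prop:glue} and \ref{prop:cyl},
\begin{align*}
\crit(A)&=\min\{\crit(Q_1),\crit(Q_2^*),\crit(P_1),\crit(P_2^*)\}=\crit_1,\\
\crit(A^*)&=\min\{\crit(Q_1^*),\crit(Q_2),\crit(P_1^*),\crit(P_2)\}=\crit_2.
\end{align*}
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:herm}}

For $(a)$, decompose the triple as in \eqref{eq:split}. Part $(a)$ of Propositions \ref{prop:point} and \ref{prop:plane} provides Hermitian matrices $P\in\Ez(\R^n)$ and $Q\in\Ez(\R^2)$ with $\crit(P)=\sob_n(\sigma)$ and $\crit(Q)=(\infty,q,1)$. Then $A=\widetilde Q\#P$ is Hermitian, and $\crit(A)=(p,q,\mu)$ by Propositions \ref{prop:glue} and \ref{prop:cyl}.

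For $(b)$, the matrix \eqref{eq:herm} was studied in the proof of Proposition \ref{prop:point}, part $(a)$. We saw that it is Hermitian and elliptic, that $\zeta_{1,1}=\sigma+\nu$, and that $\sigma(A)=\sigma$. The solution for $\ell=m=1$ is $|x|^{\sigma-1}(x_1+ix_2)$. Lemma \ref{lem:dilation} gives $\crit(A)=\sob_n(\sigma)$, whence $p_+(L)=q_+(L)^*=n/|\sigma|$. \qed

\subsection{Proof of Theorem \ref{thm:scalar}}

By Proposition \ref{prop:point}, part $(c)$, applied in the plane, there is $Q=bI\in\Ez(\R^2)$ with $\crit(Q)=(\infty,q,1-2/q)$. We form $\widetilde Q$ with this function $b$. Then $\widetilde Q=b(y)I$ is scalar, it equals $I$ on a half-space, and $\crit(\widetilde Q)=\crit(Q)$. If $p=\infty$, this is the required matrix.

If $p<\infty$, then $n\ge3$ and $\sigma=-n/p\ge1-n/q>1-n/2$. By Proposition \ref{prop:point}, part $(c)$, there is a scalar $P\in\Ez(\R^n)$ with $\crit(P)=(p,\frac n{1-\sigma},0)$, and $\frac n{1-\sigma}\ge q$. The matrix $\widetilde Q\#P$ is scalar, and its triple is $(p,q,0)$ by Proposition \ref{prop:glue}. \qed

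\end{document}
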